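\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fin}{\hspace*{\fill}$\Box$}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bu}{{\mathbf u}}
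\newcommand{\bw}{{\mathbf w}}
\newcommand{\bz}{{\mathbf z}}

\begin{document}

\title[Bifurcation values without curve selection]{Bifurcation values of mixed polynomials without curve selection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chen and Tib\u ar which estimates the bifurcation values at infinity of a Newton non-degenerate mixed polynomial $f:\bR^{2n}\to\bR^2$. It uses only convergent subsequences, an orthogonal projection and Euler's identity.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

The fibres of a complex polynomial $f:\bC^n\to\bC$ may change their topology at values which are not critical. The \emph{bifurcation set} $B(f)$, formed by the values at which $f$ fails to be a locally trivial fibration, therefore depends on what happens at infinity. For Newton non-degenerate polynomials this contribution is well controlled. It is empty in the convenient case, by the work of Kushnirenko \cite{Ku} and Broughton \cite{Br}. In general, N\'emethi and Zaharia \cite{NZ} bounded it by means of the critical values of $f$ on certain ``bad'' faces of its support.

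A real polynomial map $\bR^{2n}\to\bR^2$ can be written as a polynomial in $\bz$ and $\bar\bz$, a \emph{mixed polynomial} in the terminology of Oka \cite{Oka}. For such maps, Chen and Tib\u ar \cite{CT} showed that $B(f)\subset f(\Sing f)\cup S(f)$, where $S(f)$ collects the values near which the fibres are tangent to arbitrarily large spheres. Their main result is the following estimate, in which $\mathfrak B$ is the set of bad faces and $\bC^{*n}:=(\bC^*)^n$. All definitions are recalled in \S\ref{s:atyp} and \S\ref{ss:newton}.

\begin{theorem}[{\cite[Theorem 1.1]{CT}}]\label{t:main}
Suppose that the mixed polynomial $f:\bC^n\to\bC$ is Newton non-degenerate, vanishes at the origin and depends effectively on each variable. Then:
\begin{enumerate}
\item $S(f)\subset\{0\}\cup\bigcup_{\Delta\in\mathfrak B}f_\Delta(\Sing f_\Delta\cap\bC^{*n})$.
\item The sets $f(\Sing f)$ and $S(f)$ are bounded whenever $f$ is Newton strongly non-degenerate.
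\end{enumerate}
\end{theorem}

The proof in \cite{CT} follows the method of \cite{NZ}. The Curve Selection Lemma at infinity provides an analytic arc. One restricts $f$ to the smallest coordinate subspace containing this arc, compares the orders of several power series, and then transfers the resulting face back to $f$. Part (b) takes another arc and the fact that non-degeneracy passes to bad faces. Chen, Dias, Takeuchi and Tib\u ar \cite{CDTT} later gave a second route to estimates of type (a), valid for mappings. It goes through the asymptotic critical values of \cite{KOS}, uses curve selection twice, and also needs the coordinate subspaces.

We work here directly with the sequence which defines a point of $S(f)$. Lemma \ref{l:face} shows, by a few lines of linear algebra, that along a subsequence of \emph{any} sequence in $\bC^n$ a rescaled polynomial converges to a value of one of its face functions. Both parts of Theorem \ref{t:main} follow in \S\ref{s:proof} by passing to this limit. No semi-algebraic geometry and no series expansions are needed. Neither are the restrictions of $f$ to coordinate subspaces, or the non-degeneracy of its bad face functions. The proof depends on none of the works cited.

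Two of its ideas are borrowed. Pairing the tangency equations with a weight vector, so as to obtain a sum of terms of one sign, comes from \cite{NZ} and \cite{CT}, as does the final check that the face is bad. Lemma \ref{l:face} is an elementary form of the decomposition of a compact toric variety into orbits \cite{Fu}; toric compactifications were applied to the holomorphic problem by Zaharia \cite{Za}. Close relatives of the lemma occur in the study of limits of real toric varieties \cite{PSV}, of closures of exponential families \cite{CM}, and of monomials along sequences in reaction networks \cite{An}. Our contribution is to observe that this lemma can replace all the steps listed above.

\section{Asymptotic values of mixed polynomials}\label{s:atyp}

Let $f=\sum c_{\nu,\kappa}\bz^\nu\bar\bz^\kappa$ be a mixed polynomial, where $\nu,\kappa\in\bN^n$ and $z_j=x_j+iy_j$. We write $\Sing f$ for the critical set of the real map $f:\bR^{2n}\to\bR^2$, and $S^1$ for the unit circle of $\bC$. For $\mu\in S^1$, the gradient of the real function $\Re(\bar\mu f)$ is a vector of $\bR^{2n}=\bC^n$, with components
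\[
\Bigl(\frac{\partial}{\partial x_j}+i\frac{\partial}{\partial y_j}\Bigr)\Re(\bar\mu f)
=\mu\,\overline{\frac{\partial f}{\partial z_j}}+\bar\mu\,\frac{\partial f}{\partial\bar z_j}.
\]
A point lies in $\Sing f$ exactly when this gradient vanishes there for some $\mu\in S^1$.

\begin{definition}\label{d:S}
The \emph{Milnor set} $M(f)$ consists of the points $\bz\in\bC^n$ at which $\grad\Re(\bar\mu f)(\bz)=\lambda\bz$ for some $\mu\in S^1$ and $\lambda\in\bR$. The set $S(f)$ of \emph{asymptotic $\rho$-nonregular values} consists of the limits $c=\lim f(\bz_k)\in\bC$, where $\bz_k\in M(f)$ and $\|\bz_k\|\to\infty$.
\end{definition}

In \cite{CT} any $\mu\in\bC^*$ is allowed, which gives the same sets after division by $|\mu|$. Since both signs of $(\lambda,\mu)$ may be changed at once, we may also require $\lambda\ge0$.

We multiply the $j$-th component of the gradient by $\bar z_j$ and set
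\[
D^\mu_jf:=\bar z_j\frac{\partial}{\partial\bar z_j}\bigl(\bar\mu f+\mu\bar f\bigr),
\qquad D^\mu f:=(D^\mu_1f,\dots,D^\mu_nf).
\]
Thus at each point of $\Sing f$ some $D^\mu f$ vanishes, and the converse holds on $\bC^{*n}$. At each point of $M(f)$ there are $\mu\in S^1$ and $\lambda\ge0$ such that
\begin{equation}\label{eq:milnor}
D^\mu_jf(\bz)=\lambda|z_j|^2,\qquad j=1,\dots,n.
\end{equation}

\section{Newton polyhedra and face selection}\label{s:newton}

\subsection{Non-degeneracy and bad faces}\label{ss:newton}

The \emph{support} of $f$ is the set $\supp f:=\{\nu+\kappa\mid c_{\nu,\kappa}\ne0\}$. Let $\Gamma_0(f)$ be the convex hull of $\supp f\cup\{0\}$, and let $\overline{\supp f}$ be the convex hull of $\supp f\setminus\{0\}$. The faces of $\Gamma_0(f)$ which miss the origin form the \emph{Newton boundary at infinity} $\Gamma^+(f)$. A polytope counts as a face of itself. For $F\subset\bR^n$, let $f_F$ be the sum of the terms of $f$ with $\nu+\kappa\in F$.

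\begin{definition}\label{d:nondeg}
One calls $f$ \emph{Newton non-degenerate} if $\Sing f_F\cap f_F^{-1}(0)\cap\bC^{*n}$ is empty for every face $F$ of $\Gamma^+(f)$, and \emph{Newton strongly non-degenerate} if $\Sing f_F\cap\bC^{*n}$ is empty for every such face.
\end{definition}

\begin{definition}\label{d:bad}
A face $\Delta$ of $\overline{\supp f}$ is \emph{bad} if $\Delta=\overline{\supp f}\cap\bp^\perp$ for some $\bp\in\bR^n$ having both a positive and a negative coordinate.
\end{definition}

Conjugation preserves $\nu+\kappa$, and $\bar z_j\,\partial/\partial\bar z_j$ multiplies each monomial by a constant. Therefore
\begin{equation}\label{eq:commute}
\supp D^\mu_jf\subset\supp f\quad\text{and}\quad (D^\mu_jf)_F=D^\mu_j(f_F).
\end{equation}
For $\bp\in\bR^n$ we write $e^{\bp}\bz:=(e^{p_1}z_1,\dots,e^{p_n}z_n)$. If $\langle\bp,\cdot\rangle$ has the constant value $d$ on $F$, then $f_F(e^{t\bp}\bz)=e^{td}f_F(\bz)$ for $t\in\bR$. Differentiating at $t=0$, and noting that $\Re D^\mu_jf_F=(x_j\partial_{x_j}+y_j\partial_{y_j})\Re(\bar\mu f_F)$, we get Euler's identity:
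\begin{equation}\label{eq:euler}
\sum_{j=1}^np_j\Re D^\mu_jf_F=d\,\Re(\bar\mu f_F).
\end{equation}

\subsection{The selection lemma}\label{ss:selection}

Fix a polytope $\Gamma$ with vertices in $\bN^n$ and $0\in\Gamma$. Let $\cP_\Gamma$ be the finite dimensional space of mixed polynomials with support in $\Gamma$. Each $\bp\in\bR^n$ determines a number and a face of $\Gamma$:
\[
d:=\max_{\alpha\in\Gamma}\langle\bp,\alpha\rangle\ge0,\qquad
F:=\{\alpha\in\Gamma\mid\langle\bp,\alpha\rangle=d\}.
\]
Note that $0\in F$ if and only if $d=0$.

\begin{lemma}\label{l:face} \textbf{Face Selection Lemma}\\
Every sequence in $\bC^n$ has a subsequence $\bz_k=(z_{k,1},\dots,z_{k,n})$ for which there exist $\bp\in\bR^n$, $\ba\in\bC^{*n}$ and numbers $s_k>0$ such that, with $d$ and $F$ as above:
\begin{enumerate}
\item $|z_{k,j}|\to\infty$ if $p_j>0$, and $z_{k,j}$ stays bounded if $p_j\le0$;
\item $s_k=1$ for all $k$ if $d=0$, and $s_k\to0$ if $d>0$;
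\item $s_kh_k(\bz_k)\to h_F(\ba)$ whenever $h_k\to h$ in $\cP_\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity, it is enough to prove (c) when $h_k=h$ is one of the finitely many monomials in $\cP_\Gamma$.

Suppose first that all $\bz_k$ lie in $\bC^{*n}$, and put $\bu_k:=(\log|z_{k,1}|,\dots,\log|z_{k,n}|)$. Let $E$ be the finite set formed by the basis vectors $\be_1,\dots,\be_n$ and the differences of two points of $\Gamma\cap\bN^n$. Pass to a subsequence on which each $z_{k,j}/|z_{k,j}|$ converges and each $\langle\bu_k,\gamma\rangle$, $\gamma\in E$, has a limit in $[-\infty,+\infty]$. Let $V$ be the span of those $\gamma\in E$ for which this limit is finite, and decompose
\[
\bu_k=\bb_k+\bp_k,\qquad\bb_k\in V,\quad\bp_k\in V^\perp.
\]
The vectors $\bb_k$ converge, because $\langle\bb_k,\gamma\rangle=\langle\bu_k,\gamma\rangle$ converges for all $\gamma$ in a spanning set of $V$. Hence
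\[
\bz_k=e^{\bp_k}\ba_k,\qquad\text{where }\ba_k\to\ba\in\bC^{*n}.
\]
Moreover, for each $\gamma\in E$, the sequence $\langle\bp_k,\gamma\rangle$ either vanishes identically or has the same infinite limit as $\langle\bu_k,\gamma\rangle$. Take $\bp:=\bp_N$ for one sufficiently large $N$. Then for all $\gamma\in E$:
\begin{equation}\label{eq:signs}
\langle\bp_k,\gamma\rangle\ \
\begin{cases}
\ \to+\infty&\text{if }\langle\bp,\gamma\rangle>0,\\
\ \equiv0&\text{if }\langle\bp,\gamma\rangle=0,\\
\ \to-\infty&\text{if }\langle\bp,\gamma\rangle<0.
\end{cases}
\end{equation}
Choose a vertex $\beta$ of $F$ and set $s_k:=e^{-\langle\bp_k,\beta\rangle}$. The cases $\gamma=\be_j$ and $\gamma=\beta-0$ of \eqref{eq:signs} give (a) and (b). If $h$ is a monomial with support $\alpha\in\Gamma$, then
\[
s_kh(\bz_k)=e^{\langle\bp_k,\alpha-\beta\rangle}h(\ba_k).
\]
By \eqref{eq:signs}, this tends to $h(\ba)$ if $\alpha\in F$, and to $0$ otherwise. This proves (c).

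For a general sequence, choose $\bw_k\in\bC^{*n}$ so close to $\bz_k$ that $\bw_k-\bz_k\to0$ and $h(\bw_k)-h(\bz_k)\to0$ for each monomial $h\in\cP_\Gamma$. The subsequence and the data $\bp$, $\ba$, $s_k$ found for $\bw_k$ also serve for $\bz_k$, since the $s_k$ are bounded by (b).
\end{proof}

\section{Proof of Theorem \ref{t:main} and some consequences}\label{s:proof}

We apply Lemma \ref{l:face} to $\Gamma:=\Gamma_0(f)$. Given sequences $\bz_k\in\bC^n$ and $\mu_k\in S^1$, we pass to a subsequence on which the lemma holds and $\mu_k\to\mu$. Part (c) of the lemma and \eqref{eq:commute} then yield:
\begin{equation}\label{eq:limits}
s_kf(\bz_k)\to f_F(\ba),\qquad s_kD^{\mu_k}f(\bz_k)\to D^\mu f_F(\ba).
\end{equation}

\subsection{Proof of Theorem \ref{t:main}(a)}\label{ss:a}

Let $c\in S(f)$. Take $\bz_k\in M(f)$ with $\|\bz_k\|\to\infty$ and $f(\bz_k)\to c$, together with $\mu_k\in S^1$ and $\lambda_k\ge0$ as in \eqref{eq:milnor}. By Lemma \ref{l:face}(a), there is an index $m$ with $p_m>0$ and $|z_{k,m}|\to\infty$. By Lemma \ref{l:face}(b) and \eqref{eq:limits},
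\begin{equation}\label{eq:value}
f_F(\ba)=c\ \text{ if }d=0,\qquad f_F(\ba)=0\ \text{ if }d>0.
\end{equation}

\smallskip\noindent
\emph{Step 1: $\ba$ is a singular point of $f_F$.} From \eqref{eq:milnor} and \eqref{eq:limits} we get
\[
v_j:=D^\mu_jf_F(\ba)=\lim_{k\to\infty}s_k\lambda_k|z_{k,j}|^2\ \ge0.
\]
Since $v_m$ is finite, $s_k\lambda_k\to0$. If $p_j\le0$, then $z_{k,j}$ is bounded, and so $v_j=0$. Now \eqref{eq:euler} and \eqref{eq:value} give
\[
\sum_{j:\,p_j>0}p_jv_j=d\,\Re\bigl(\bar\mu f_F(\ba)\bigr)=0,
\]
so the remaining $v_j$ vanish too. Hence $D^\mu f_F(\ba)=0$ and $\ba\in\Sing f_F\cap\bC^{*n}$.

\smallskip\noindent
\emph{Step 2: $d=0$.} Otherwise $F$ is a face of $\Gamma^+(f)$ and $f_F(\ba)=0$ by \eqref{eq:value}. In view of Step 1, this contradicts non-degeneracy. Thus $d=0$ and $c=f_F(\ba)$.

\smallskip\noindent
\emph{Step 3: if $c\ne0$, the face is bad.} In this case $F$ meets $\supp f$, and $0\notin\supp f$ because $f(0)=0$. Since $\langle\bp,\cdot\rangle\le0$ on $\Gamma$, the set $\Delta:=\overline{\supp f}\cap\bp^\perp$ is a non-empty face of $\overline{\supp f}$, and $f_\Delta=f_F$. As $f$ depends on $z_m$, some $\alpha\in\supp f$ has $\alpha_m>0$. From $p_m>0$ and $\langle\bp,\alpha\rangle\le0$ we see that $\bp$ also has a negative coordinate. Therefore $\Delta\in\mathfrak B$ and $c\in f_\Delta(\Sing f_\Delta\cap\bC^{*n})$. \fin

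\subsection{Proof of Theorem \ref{t:main}(b)}\label{ss:b}

We claim that there is $R>0$ such that
\begin{equation}\label{eq:R}
|f(\bz)|>R\quad\Longrightarrow\quad\|D^\mu f(\bz)\|\ge1\ \text{ for all }\mu\in S^1.
\end{equation}
If not, there are $\bz_k$ and $\mu_k$ with $|f(\bz_k)|\to\infty$ and $\|D^{\mu_k}f(\bz_k)\|<1$. The first limit in \eqref{eq:limits} forces $s_k\to0$, so $d>0$ and $F$ is a face of $\Gamma^+(f)$. The second then gives $D^\mu f_F(\ba)=0$, which contradicts strong non-degeneracy.

By \eqref{eq:R}, we have $|f|\le R$ on $\Sing f$. If $c\in S(f)$, take the sequence of \S\ref{ss:a}. It has $s_k=1$ by Step 2, hence $D^{\mu_k}f(\bz_k)\to0$ by Step 1 and \eqref{eq:limits}. So \eqref{eq:R} gives $|c|\le R$. \fin

\subsection{Some consequences}

The same argument recovers several related results.

\begin{remark}
Let $f$ be as in Theorem \ref{t:main} and \emph{convenient}, meaning that $\supp f$ meets every coordinate axis. Then $p_m>0$ implies $d>0$, contrary to Step 2. So $S(f)=\emptyset$, as found in \cite[\S4]{CT}.
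\end{remark}

\begin{remark}
The set $K_\infty(f)$ of \emph{asymptotic critical values} \cite{KOS} consists of the limits $c=\lim f(\bz_k)\in\bC$, where $\|\bz_k\|\to\infty$ and $\|\bz_k\|\,\|\grad\Re(\bar\mu_kf)(\bz_k)\|\to0$ for some $\mu_k\in S^1$. For such a sequence $D^{\mu_k}f(\bz_k)\to0$, so Step 1 is immediate from \eqref{eq:limits}, and the rest of the proof is unchanged. Both parts of Theorem \ref{t:main} therefore hold for $K_\infty(f)$ as well. For part (a), compare \cite[Theorem 1.1]{CDTT}.
\end{remark}

The stability of the monodromy at infinity is derived in \cite[\S5]{CT} from uniform bounds for analytic families. As we use no arcs, continuity in the parameter is enough for these bounds.

\begin{corollary}
Let $f_t$, $t\in[0,1]$, be Newton strongly non-degenerate mixed polynomials with the same Newton boundary at infinity, whose coefficients are continuous in $t$. There is a closed disk which contains the critical values of all the $f_t$ and is such that, for every compact set $K\subset\bC$ disjoint from it, $\bigcup_t\bigl(M(f_t)\cap f_t^{-1}(K)\bigr)$ is bounded.
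\end{corollary}

\begin{proof}
The polytope $\Gamma_0(f_t)$ is the convex hull of $\Gamma^+(f_t)\cup\{0\}$, so it does not depend on $t$. Given also a sequence of parameters $t_k$, we may assume that $t_k\to t$. By Lemma \ref{l:face}(c), the limits \eqref{eq:limits} then hold with $f_{t_k}$ on the left and $f_t$ on the right. The proof of \eqref{eq:R} thus gives one $R$ for the whole family, and the disk $\{|c|\le R\}$ contains all the critical values.

Suppose that $\bz_k\in M(f_{t_k})$, $\|\bz_k\|\to\infty$ and $f_{t_k}(\bz_k)\to c\in K$. Steps 1 and 2 use no hypothesis other than non-degeneracy, and they show that $D^{\mu_k}f_{t_k}(\bz_k)\to0$ along a subsequence. Hence $|c|\le R$, a contradiction.
\end{proof}

\end{document}
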